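\documentclass[english,a4paper,prb,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mir}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cir}{\operatorname{circ}}

\begin{document}

\title{A four-sphere of complex Hadamard matrices for $N=6$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The equivalence classes of complex Hadamard matrices of order 6 are shown to form a four-sphere and one isolated point. Complex conjugation is the reflection in an equator, which consists of the $H_2$-reducible matrices and two other three-parameter families. Every matrix on the sphere has defect 4, and every class off the equator has a unique normal form.
\end{abstract}

\maketitle

\section{Introduction}

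Complex Hadamard matrices of order 6 describe the pairs of mutually unbiased bases in the smallest dimension that is not a prime power (for notation and the early examples, see Refs.~\onlinecite{bengtsson,guide}). It has long been expected\cite{bengtsson,skinner} that, apart from the isolated matrix $S_6^{(0)}$, they make up one four-parameter family. Karlsson's two-parameter family\cite{K2} linked several earlier families, and was soon absorbed in his three-parameter family of $H_2$-reducible matrices\cite{KH2,K3}. Sz\"oll\H{o}si\cite{Sz4} gave a procedure for growing a matrix from a $3\times3$ corner, and Bondal and Zhdanovskiy\cite{BZ} proved that a four-dimensional family exists.

The strongest results so far are those of C\'ardenes Wuttig and Tindall. They showed that every matrix can be recovered from one of its corners\cite{CT1}. They then simplified the reconstruction, and proved that the classes other than that of $S_6^{(0)}$ form a connected space\cite{CT2}. Their four phases represent a class many times over, and the shape of the space was left undetermined.

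In this note the space is identified. \emph{The equivalence classes of complex Hadamard matrices of order 6 form a space homeomorphic to the disjoint union of the sphere $S^4$ and a point, and complex conjugation acts on the sphere as the reflection in an equator.} The classes on the equator are determined, and those off it are listed without repetition. It is also shown that every matrix not equivalent to $S_6^{(0)}$ has defect 4.

The proof rests on two observations. First, permutations and complex conjugation act on the dephased matrices as a reflection group, with the $H_2$-reducible matrices lying on its mirrors. Second, a matrix off the mirrors has exactly one decomposition into $3\times3$ blocks that satisfies certain simple inequalities.

Several tools are borrowed. The invariants $h,\tau,W$ used below are, up to normalization, those of Ref.~\onlinecite{BZ}. The invariant $\Psi$, its use in reconstructing a block, and the matching rule (\ref{match}) are due to Ref.~\onlinecite{CT2}; short proofs are included in the form needed here. The block form (\ref{Omega}) is essentially that of Ref.~\onlinecite{K3}, and the arguments with chambers are standard\cite{davis}.

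\section{Complex Hadamard matrices}

A complex Hadamard matrix of order 6 has unimodular entries and satisfies $HH^\dagger=6$. Let $\M$ be the set of these matrices modulo rephasing of rows and columns. By dephasing, $\M$ is a real-analytic subset of a 25-dimensional torus. The defect\cite{guide} of $H$ is the dimension of the solution space of the linearized unitarity equations on this torus.

The group $\Gamma^+$ of row and column permutations acts on $\M$, and $\M/\Gamma^+$ is the space of equivalence classes. Adjoining complex conjugation gives the group $\Gamma=\Gamma^+\times\mathbb{Z}_2$. To say that an element of $\Gamma$ fixes $H$ always means that it does so up to rephasing.

Three results on Hadamard matrices are quoted without proof.
\begin{enumerate}
\item[(A)] $\M$ contains a manifold of real dimension four\cite{BZ}.
\item[(B)] The classes other than that of $S_6^{(0)}$ form a connected space (Theorem 2 of the preprint Ref.~\onlinecite{CT2}). The matrix $S_6^{(0)}$ has defect 0 and is isolated\cite{guide}.
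\item[(C)] If $H$ has a $2\times2$ Hadamard submatrix, then its rows and columns can be ordered so that all nine $2\times2$ blocks are Hadamard\cite{KH2}. Such a matrix is called $H_2$-reducible.
\end{enumerate}

Let $\omega=e^{2\pi i/3}$ and $f_j=(1,\omega^j,\omega^{2j})$. Call two rows, or two columns, a \emph{real pair} if their entrywise ratio takes only two opposite values. A matrix with a real pair of rows is equivalent to one with the six rows
\begin{equation}
(f_j,\ \pm z_jf_j),\qquad j=0,1,2,\qquad z_0=1,\quad |z_1|=|z_2|=1. \label{fourier}
\end{equation}
Indeed, take the pair to be $(f_0,\pm f_0)$. Each half of any other row has zero sum, and is therefore proportional to $f_1$ or $f_2$. Two rows with proportional left halves must have proportional right halves, with the opposite factor. Each type thus occurs twice, and (\ref{fourier}) results after reordering the last three columns. The matrices (\ref{fourier}) and their transposes are the two Fourier families.

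The two-circulant family\cite{Sz2} consists of the matrices
\begin{equation}
\begin{pmatrix}A&B\\ B^\dagger&-A^\dagger\end{pmatrix},\qquad AA^\dagger+BB^\dagger=6, \label{circ}
\end{equation}
with unimodular circulant $3\times3$ blocks. One member, $H_*$, has $A=\cir(e^{i\theta},1,e^{-i\theta})$ and $B=\bar A$, where $\cos\theta=(\sqrt3-1)/2$. For this matrix the off-diagonal entries of $AA^\dagger$ are purely imaginary, with squared modulus $6\sqrt3-9$.

\section{A smooth four-parameter family}

Let $V$ be formed by three rows of $H$, and let $v_1,\dots,v_6$ be its columns. Let $\mathcal N$ be the real space of Hermitian $3\times3$ matrices $Y$ with $v_k^\dagger Yv_k=0$ for all $k$. Since $\sum v_kv_k^\dagger=6$, these matrices are traceless. They include the plane $\mathcal N_0$ of traceless diagonal matrices.

The dimension of $\mathcal N$ is 3 unless there is a real relation $\sum t_kv_kv_k^\dagger=0$. With $P=V^\dagger V/6$ and $t=\operatorname{diag}(t_k)$, such a relation reads $PtP=0$, or equivalently $\sum_l|P_{kl}|^2t_l=0$ for all $k$. As $P_{kk}=1/2$, the last condition is unchanged by $P\to1-P$, so $(1-P)t(1-P)=0$ as well. Hence the Hermitian unitary matrix $S=2P-1$, whose diagonal vanishes, anticommutes with $t$. It therefore interchanges two eigenspaces of $t$ with eigenvalues $\pm c\ne0$.

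If these eigenspaces have dimension 3, the columns of $V$ split into two orthogonal triples. Otherwise $S$ leaves a coordinate plane invariant. Then two columns are parallel, say to $f_0$, and the other four are orthogonal to them. Each of the four is proportional to $f_1$ or $f_2$, and $\sum v_kv_k^\dagger=6$ requires two of each kind. In either case,
\begin{equation}
\dim\mathcal N>3\quad\Longrightarrow\quad V\text{ consists of two $3\times3$ Hadamard blocks.} \label{dimN}
\end{equation}

Call the three rows \emph{singular} if there is a Hermitian $Y\neq0$ with zero diagonal such that
\begin{equation}
\im\big(\bar V_{jk}(YV)_{jk}\big)=0\quad\text{for all }j,k, \label{sing}
\end{equation}
and \emph{regular} otherwise. Condition (\ref{sing}) has two meanings. It says that $\operatorname{tr}(YVV^\dagger)$ is stationary under changes of the 18 phases of $V$, so that the six real orthogonality equations have dependent differentials. It also says that the variation $\delta V=iYV$ preserves the moduli of the entries to first order.

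For a column $v$ put $(a,b,c)=(\bar v_1v_2,\bar v_2v_3,\bar v_3v_1)$, so that $abc=1$. Then (\ref{sing}) requires, for every column,
\[
\im(Y_{12}a)=\im(Y_{23}b)=\im(Y_{31}c).
\]
If one of the three coefficients vanishes, $V$ contains a real pair of rows. If none does, the matrices $i[Y,D]$ with $D\in\mathcal N_0$ form a plane in $\mathcal N$ with zero diagonal, and (\ref{dimN}) applies. The columns of a Hadamard block have $(a,b,c)=\omega^m(a_0,b_0,c_0)$, $m=0,1,2$, which forces $Y_{12}a_0=Y_{23}b_0=Y_{31}c_0$. Since $a_0b_0c_0=1$, both blocks then have the same columns up to phases and order. Call a triple of rows \emph{repeated} if its columns are proportional in pairs. A singular triple thus contains a real pair or is repeated.

Now consider the ten partitions of the rows of $H$ into two triples. If one triple is repeated, so is the other, and $H$ has real pairs of columns. In a repeated triple any two rows $r,r'$ determine the third, which is proportional to $r'^2/r$. Two different partitions have triples with two rows in common, so at most one partition is repeated. Furthermore, real pairs of rows are disjoint, because three $\pm1$ vectors of length 6 cannot be mutually orthogonal. At least four partitions therefore separate all real pairs. It follows that some partition consists of two regular triples.

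Take such a partition, and a solution $\delta H=iYH$, with $Y$ Hermitian, of the linearized equations in all 36 phases. By the first meaning of (\ref{sing}), its restriction to the first triple lies in a space of dimension $18-6=12$. If this restriction vanishes, $Y$ is supported on the second triple, and by the second meaning it is diagonal. There are thus at most 15 independent solutions, of which 11 are rephasings. The defect is at most 4.

By the implicit function theorem, $\M$ is locally an analytic subset of a connected analytic manifold whose dimension is the defect. Let $\M_0$ be the set of points near which $\M$ is a four-dimensional manifold. It is open, it is nonempty by (A), and the defect on it is 4. It is also closed: near a limit point of $\M_0$ the remaining equations vanish on an open subset of the ambient manifold, and hence identically. By (B), $\M_0$ consists of all matrices not equivalent to $S_6^{(0)}$.

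To see that $\M_0$ itself is connected, consider $F=(e^{i\pi jk/3})$ with $j,k\in\mathbb{Z}_6$. It remains Hadamard when its odd columns are multiplied by phases depending on $j$ mod 3, or its odd rows by phases depending on $k$ mod 3. The first deformation joins $F$ to the matrices with rows $j$ and $j+3$ interchanged. The second joins it to the matrix with rows $1,3,5$ permuted cyclically. These permutations generate all row permutations, and the same holds for the columns. The component of $F$ is therefore invariant under $\Gamma^+$, and by (B) it is all of $\M_0$.

Finally, $\M_0$ can be oriented. Through the variables $(a,b,c)$, the regular triples modulo phases form the quotient, by the two-torus of row phases, of the regular part of the zero set of the sum map $(\mathbb{T}^2)^6\to\mathbb{C}^3$. This is an oriented four-manifold. Off the finitely many two-tori of matrices with a real pair, restriction to the first three rows is a local diffeomorphism from $\M_0$ to this manifold. Removing a set of codimension two does not affect orientability, so $\M_0$ inherits an orientation. Interchanging two columns, or two of the last three rows, preserves it, and hence so does all of $\Gamma^+$. Complex conjugation preserves the orientations of the tori but reverses that of $\mathbb{C}^3$.

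\emph{Every complex Hadamard matrix of order 6 not equivalent to $S_6^{(0)}$ thus has defect 4. Modulo phases, these matrices form a compact, connected, orientable, real-analytic four-manifold $\M_0$, and $\Gamma^+$ is the orientation-preserving subgroup of $\Gamma$.}

\section{Reflections}

The action of the finite group $\Gamma$ on $\M_0$ is linear in suitable local coordinates. A \emph{mirror} is a three-dimensional component of the fixed set of an element of $\Gamma$, and this element necessarily lies outside $\Gamma^+$. Conversely, the fixed components of an element outside $\Gamma^+$ have dimension 1 or 3, so those of dimension at least 2 are mirrors.

Let $\Mir$ be the union of the mirrors, and call the components of $\M_0\setminus\Mir$ \emph{chambers}. Any two chambers are joined by a path that crosses one mirror at a time, so $\Gamma$ permutes the chambers transitively.

The two-torus (\ref{fourier}) is fixed pointwise by conjugation, followed by interchanging the two halves of the columns and reversing the cyclic order within each half. Both Fourier families therefore lie in $\Mir$.

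Next let $H$ be any $H_2$-reducible matrix, ordered as in (C). Its blocks can be written $\sqrt2\,L_jX_{jk}R_k$, $j,k=0,1,2$, with all factors unitary and $X_{0k}=X_{j0}=1$. Orthogonality gives $X_{11}=X_{22}=\Omega$ and $X_{12}=X_{21}=-1-\Omega$. Both are unitary, so the eigenvalues of $\Omega$ belong to $\{\omega,\omega^2\}$, and the blocks are
\begin{equation}
H_{jk}=\sqrt2\,L_j\,\Omega^{jk}R_k. \label{Omega}
\end{equation}
For any unitary $L_j$ and $R_k$, this formula gives $HH^\dagger=6$.

Suppose first that $\Omega$ is scalar. The rows of each $L_j$ and the columns of each $R_k$ define axes of the Bloch sphere, and every axis of the first kind is perpendicular to every axis of the second. The three axes of one kind must then coincide. In that case $H$ has a real pair of rows or columns, and it lies in $\Mir$.

Otherwise $\det\Omega=1$. Let $\rho\in\Gamma$ be conjugation followed by the interchange of the two rows, and of the two columns, in every block. Up to signs of rows and columns, $\rho$ sends a $2\times2$ unitary $X$ to $X/\det X$. It therefore fixes every matrix of the form (\ref{Omega}), unimodular or not, up to rephasing.

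Keep $\Omega$ fixed and vary the 24 parameters of the $L_j$ and $R_k$. A variation $\delta L_j=L_j\lambda_j$, $\delta R_k=\mu_kR_k$ leaves $H$ unchanged only if all $\lambda_j$ and $-\mu_k$ are equal and commute with $\Omega$, which leaves two dimensions. Unimodularity is one real condition on each of the nine blocks. This yields at least $24-2-9=13$ independent solutions of the linearized equations, and at least two modulo rephasings. They are tangent vectors of $\M_0$ fixed by $\rho$, so the fixed component through $H$ is a mirror.

\emph{All $H_2$-reducible matrices therefore lie in $\Mir$.}

\section{A normal form}

\subsubsection*{1. Invariants of a block.}

For a $3\times3$ matrix $E$ with unimodular entries, put $G=EE^\dagger$, $p_1=|G_{23}|^2$, $p_2=|G_{31}|^2$, $p_3=|G_{12}|^2$, and
\begin{equation}
\begin{gathered}
h=9-p_1-p_2-p_3,\qquad W=(p_1-1)(p_2-1)(p_3-1),\qquad \tau+is=G_{12}G_{23}G_{31},\\
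x=|\per E|,\qquad \Psi(E)=\frac{\per E\,(\det E)^2}{\prod_{j,k}E_{jk}},
\end{gathered}
\end{equation}
where $\per$ is the permanent. None of these quantities changes under rephasing.

Choose an overall phase so that $\prod E_{jk}=1$. Let $a_1,a_2,a_3$ and $b_1,b_2,b_3$ be the even and the odd terms of the permanent, with sums $\alpha$ and $\beta$. Then $a_1a_2a_3=b_1b_2b_3=1$, $\per E=\alpha+\beta$ and $\det E=\alpha-\beta$. The nine quotients $a_j/b_k$ are the cross ratios of the $2\times2$ submatrices. For unimodular $r_j$ one has $|r_1+r_2+r_3|^2-1=\prod_j(1+r_j/r_{j+1})$, with cyclic indices. Hence
\[
h=-2\re(\alpha\bar\beta),\qquad W=\prod_{j,k}(a_j+b_k).
\]
In particular, $W=0$ exactly when $E$ has a $2\times2$ Hadamard submatrix. Since $\det G=3h+2\tau$, it also follows that
\begin{equation}
x^2=h+2\tau,\qquad |\det E|^2=x^2+2h. \label{perdet}
\end{equation}
Thus $h,\tau,W,\Psi$ are invariant under permutations and transposition. The sign of $s$ changes when two rows are interchanged.

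The number $W$ is the resultant of $t^3-\alpha t^2+\bar\alpha t-1$ and $t^3+\beta t^2+\bar\beta t+1$. Passing to the sum and the difference of these cubics reduces it to a resultant of two quadratics,
\[
2W=(x^2-4)^2-\big|(\alpha+\beta)(\alpha-\beta)-2(\bar\alpha-\bar\beta)\big|^2 .
\]
Expanding, and using $|\Psi|=x(x^2+2h)$, one obtains
\begin{equation}
2\re\Psi=W-8+4h+(6+h)x^2,\qquad 4(\im\Psi)^2=\big(g(x)-W\big)\big(W-g(-x)\big), \label{Psi}
\end{equation}
where
\begin{equation}
g(x)=(x-2)^2(2x+2-h).
\end{equation}

The block can be recovered from $G$ and $\Psi$. Let $c_j$ be the product of the entries in row $j$. Define
\[
q_1=G_{21}^2G_{32}+G_{31}^2G_{23}+(3-p_1)G_{21}G_{31},
\]
and $q_2,q_3$ cyclically. Rephase the columns so that the rows of $E$ are $1,r,r'$. The matrix with rows $rr',r',r$ has determinant $c_2c_3\,\overline{\det E}$, and multiplying it by $E^\dagger$ gives
\[
c_2c_3\,\overline{\det E}^{\,2}=
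\det\begin{pmatrix}G_{21}G_{31}-\per E&G_{31}&G_{21}\\ G_{31}&G_{32}&3\\ G_{21}&3&G_{23}\end{pmatrix}
=(9-p_1)\per E-q_1 .
\]
Therefore $c_jq_j\,\overline{\per E}=(9-p_j)x^2-\bar\Psi$, an identity that is unaffected by column phases. If the right-hand sides do not vanish, then
\begin{equation}
\overline{\per E}\ \prod_{k=1}^3\Big(\sum_jE_{jk}\xi_j\Big)
=x^2\xi_1\xi_2\xi_3+\sum_j\frac{(9-p_j)x^2-\bar\Psi}{q_j}\;\xi_j^2\Big(\xi_j+\sum_{l\ne j}G_{lj}\xi_l\Big). \label{cubic}
\end{equation}
The linear factors of this cubic form give the columns of $E$, up to order and phases.

\subsubsection*{2. Central decompositions.}

Write $H\in\M_0$ in $3\times3$ blocks,
\begin{equation}
H=\begin{pmatrix}E&B\\ C&D\end{pmatrix}. \label{blocks}
\end{equation}
Adjacent blocks have opposite inner products between the rows, or the columns, that they share. All four blocks therefore have the same $h$ and $W$. Moreover $|\per D|=|\per E|=x$ and $|\per C|=|\per B|=y$, where $x^2+y^2=2h$. From now on $\tau=(x^2-y^2)/4$ and $s$ refer to $E$.

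By (\ref{Psi}), $\Psi(B)$ and $\Psi(C)$ have the same real part, and their imaginary parts have the same square. As $\M_0$ is a connected analytic manifold, a single sign relates these imaginary parts everywhere. The matrix (\ref{circ}) with $A=\cir(1,1,-1)$ and $B=\cir(1,1,i)$ has $C=B^\dagger$ and $\Psi(B)=56+8i$. Hence, on all of $\M_0$,
\begin{equation}
\Psi(C)=\overline{\Psi(B)},\qquad \Psi(D)=\overline{\Psi(E)}, \label{match}
\end{equation}
where the second relation follows from the first by interchanging the block columns.

The decomposition (\ref{blocks}) has twelve numbers $p$, three for each triple of rows and three for each triple of columns. Call it \emph{central} if
\begin{equation}
\text{all twelve numbers $p$ exceed 1},\qquad x>2,\qquad y>2. \label{central}
\end{equation}
This property depends only on the unordered partitions of the rows and of the columns. It implies
\begin{equation}
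4<h<6,\qquad p<7-h<3,\qquad W>0,\qquad |\tau|<1 . \label{bounds}
\end{equation}
Let $U\subset\M_0$ be the open set where the standard decomposition is central. It contains $H_*$, for which all $p=6\sqrt3-9$ and $x^2=y^2=36-18\sqrt3$.

On the closure of $U$ one has $g(-x)<0\le W$, so (\ref{Psi}) gives $W\le g(x)$, and likewise $W\le g(y)$. Since $g(2)=0$, equality in any of the conditions (\ref{central}) forces $W=0$. The boundary of $U$ thus consists of $H_2$-reducible matrices, and lies in $\Mir$.

Let $n(H)$ count the central decompositions of $H$ among the 100 pairs of partitions. This number is invariant under $\Gamma$, and is locally constant off the $H_2$-reducible matrices. Since the chambers are permuted transitively, $n$ has a single value on $\M_0\setminus\Mir$. The value is positive, because $U$ is not empty.

The value can be found near $F$. The two deformations of $F$ described above span its tangent space, which therefore consists of the phase variations
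\[
\epsilon_{jk}=\re\big(a(-1)^k\omega^j+b(-1)^j\omega^k\big),\qquad a,b\in\mathbb{C}.
\]
Take a curve $H(t)$ leaving $F$ in a direction that is not tangent to any mirror, and for which $a^3$ and $b^3$ are not real.

Every triple of rows of $F$ contains two rows with ratio $\omega^{\pm k}$. These have $p=0$ on a triple of columns that is a full residue system mod 3. The same holds with rows and columns interchanged. For small $t$, a central decomposition must therefore be a translate of the one in which both partitions are $\{0,1,3\}\cup\{2,4,5\}$. There are 36 such translates.

For the untranslated decomposition, the row pairs $(0,1)$ and $(4,5)$ have
\[
p=1+2\sqrt3\,t\re\big((\omega-1)a\big)+O(t^2),\qquad
p=1+2\sqrt3\,t\re\big(\omega(\omega-1)a\big)+O(t^2).
\]
Both exceed 1 for small $t>0$ only if $2\pi/3\le\arg a\le\pi$. The column pairs confine $b$ to the same sector. Translations of $j$ and of $k$ fix $F$, and multiply $(a,b)$ by $(\omega,-1)$ and $(-1,\omega)$ respectively. They thus permute the 36 products of sectors of opening $\pi/3$ simply transitively. At most one decomposition of $H(t)$ is central, and so $n=1$ off $\Mir$.

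The set $\M_0\setminus\Mir$ is dense, and centrality is an open condition. \emph{No matrix has two central decompositions, and every matrix in $\M_0$ that is not $H_2$-reducible has exactly one.}

\subsubsection*{3. Coordinates.}

On $U$ introduce
\begin{equation}
u=\frac{2\im\Psi(E)}{\sqrt{W-g(-x)}},\qquad v=\frac{2\im\Psi(B)}{\sqrt{W-g(-y)}}, \label{uv}
\end{equation}
so that
\begin{equation}
u^2=g(x)-W,\qquad v^2=g(y)-W. \label{uv2}
\end{equation}
Let $\Z$ be the set of all $(p_1,p_2,p_3,x,y,u,v)$ that satisfy $p_j>1$, $x>2$, $y>2$, $x^2+y^2=2h$ and (\ref{uv2}).

By (\ref{bounds}), $s^2=p_1p_2p_3-\tau^2$ is positive on $U$. Let $U_+$ be the part where $s>0$; the sign of $\theta$ is chosen so that $H_*\in U_+$. Let $\varphi:U_+\to\Z$ be the map given by the invariants, with $p_j$ referring to the rows of $E$. Let $\Sigma_0$ be the group of permutations within the four triples, and $\Sigma_1$ the subgroup that does not move the first three rows.

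The point $\varphi(H)$ determines $\Psi(E)$ and $\Psi(B)$, and it determines $G$ up to row phases. Formula (\ref{cubic}) applies to $E$. For if $\bar\Psi=(9-p_j)x^2$, then $\Psi=|\Psi|$, and so $9-p_j=x+2h/x$. This is impossible, since $2<x<h$ gives $x+2h/x<2+h<9-p_j$. The same argument applies to the other blocks and their transposes. In particular, $\varphi(H)$ determines the first three rows up to phases and column permutations in $\Sigma_1$.

These rows determine the last three, $V$, up to phases and order. Any other completion has the form $OV$ with $O$ unitary, and then $O^\dagger\mathcal N_0O\subset\mathcal N$. No two columns of $C$ are orthogonal, so $\dim\mathcal N=3$ by (\ref{dimN}). If $O$ were not monomial, the planes $\mathcal N_0$ and $O^\dagger\mathcal N_0O$ would be distinct and would meet in a line. A nonzero traceless diagonal matrix would then commute with some nondiagonal $Y\in\mathcal N$. The off-diagonal part of $Y$ also belongs to $\mathcal N$, and has only one pair of nonzero entries. This gives a real pair of rows in $V$, for which $p$ is 1 or 9, contrary to $1<p<3$.

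The fibres of $\varphi$ are therefore orbits of $\Sigma_1$, and this group acts freely. Indeed, suppose that one of its elements fixes $H$. The accompanying phases of the first three rows are equal, because $G$ has no zero entries. The element then moves no columns, since $E$ and $B$ are invertible, and consequently it moves no rows.

To describe $\Z$, fix $h$ and $W$. For $4<h<6$, the function $g$ increases from 0 on $x\ge2$, since $g'(x)=2(x-2)(3x-h)$. The possible values of $W$ are
\[
0<W\le W_{\max}(h)=\min\big\{(2-h/3)^3,\ g(\sqrt h)\big\}.
\]
Let $\mathcal O$ be the open disc $4<h<6$, $0<W<W_{\max}(h)$. For $(h,W)\in\mathcal O$, the triples $(p_1,p_2,p_3)$ form a convex oval around the point $p_1=p_2=p_3$. The solutions $(x,y,u,v)$ also form a circle, with $\arg(u+iv)$ as coordinate, because $u^2$ increases and $v^2$ decreases with $x$. The part of $\Z$ over $\mathcal O$ is thus
\begin{equation}
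\Z^\circ\cong\mathcal O\times S^1\times S^1 . \label{torus}
\end{equation}
As $W$ increases to $W_{\max}(h)$, at least one of the two circles shrinks to a point. Hence $\Z^\circ$ is dense in $\Z$, and its complement has dimension two.

The map $\varphi$ is locally injective. Its image therefore meets $\Z^\circ$, and is open there by invariance of domain. The map is also proper, since $\M_0$ is compact and $W=0$ on the boundary of $U$. Its image is thus closed. As $\Z^\circ$ is connected and dense, the image is all of $\Z$.

\emph{The invariants define a homeomorphism $U_+/\Sigma_1\cong\Z$.}

\section{The four-sphere}

Let $\Sigma\subset\Gamma$ be the subgroup that preserves the standard partitions of rows and columns. The group $\Sigma/\Sigma_0\cong\mathbb{Z}_2^3$ is generated by conjugation and by the interchanges of the block columns and of the block rows. By (\ref{match}), these three operations act as
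\begin{equation}
(u,v)\mapsto(-u,-v),\qquad (u,v)\mapsto(v,u),\qquad (u,v)\mapsto(-v,-u). \label{action}
\end{equation}
Their product $\iota$ leaves $h,W,u,v$ unchanged.

An interchange of two of the first three rows reverses the sign of $s$. Hence $U/\Sigma_0$ is the quotient of $\Z$ by cyclic permutations of the $p_j$. Let $U^\circ\subset U$ be the part over $\mathcal O$. The group $\Sigma_0$ acts freely on it, and $U^\circ/\Sigma_0$ is again a product as in (\ref{torus}), with the oval replaced by its quotient by $\mathbb{Z}_3$.

The involution $\iota$ maps each of these quotient ovals to itself. It reverses the orientation of the four-manifold, and therefore that of each oval. So it has exactly two fixed points on each oval, depending continuously on the other three coordinates, and it interchanges the two arcs between them.

Let $U^*$ be obtained from $U^\circ$ by removing the hypersurfaces $u=\pm v$ and the hypersurface that lies over the fixed points of $\iota$. The maps (\ref{action}) generate a group of order four, which permutes the four arcs $|u|\ne|v|$ simply transitively. It follows that $\Sigma$ acts freely on $U^*$, and that
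\begin{equation}
U^*/\Sigma\cong\mathcal O\times(0,1)\times(0,1)\cong\mathbb{R}^4 . \label{cell}
\end{equation}

All removed points lie on mirrors. If $u=-v$, then $x=y$ and $\tau=0$. Conjugation combined with the interchange of the block columns then leaves $\varphi(H)$ unchanged, so $H$ is fixed by an element outside $\Gamma^+$. Transposition maps $U$ to itself and, by (\ref{match}), sends $(u,v)$ to $(u,-v)$. The same conclusion therefore holds for $u=v$. Over the fixed points of $\iota$ it holds by definition. The fixed components that are not mirrors are curves, which are nowhere dense in a hypersurface. Since $\Mir$ is closed, it contains all three hypersurfaces. It also contains $U\setminus U^\circ$, whose points are limits of points on these hypersurfaces as one of the circles shrinks.

Conversely, an element of $\Gamma$ that fixes a matrix in $U^*$ must preserve its unique central decomposition. It then belongs to $\Sigma$, and is trivial. Hence $U^*=U\setminus\Mir$. Every orbit in $\M_0\setminus\Mir$ meets $U^*$ in exactly one orbit of $\Sigma$. So $\Gamma$ acts freely on $\M_0\setminus\Mir$, with quotient $\mathbb{R}^4$ by (\ref{cell}). As $\mathbb{R}^4$ is simply connected, each chamber maps homeomorphically onto the quotient and has trivial stabilizer.

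Now consider the stabilizer of an arbitrary point of $\M_0$, acting linearly in a local chart. The reflections in it generate a subgroup that permutes the local chambers transitively. An element that preserves a local chamber preserves a chamber of $\M_0$, and is trivial. The stabilizer is therefore generated by reflections, and the local quotient has the form $\mathbb{R}^{4-m}\times[0,\infty)^m$. Thus
\[
Q=\M_0/\Gamma
\]
is a compact manifold with boundary. Its boundary is the image of $\Mir$, and its interior is homeomorphic to $\mathbb{R}^4$.

The boundary has a collar, and $\mathbb{R}^4$ has one end and is simply connected at infinity. So $\partial Q$ is a closed, simply connected three-manifold, and by Perelman's theorem\cite{MT} it is $S^3$. Pushed into the collar, it becomes a bicollared three-sphere in $\mathbb{R}^4$ that bounds a copy of $Q$. By the generalized Schoenflies theorem\cite{brown}, such a sphere bounds a closed ball. Hence $Q$ is a closed four-ball.

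The map $\M_0/\Gamma^+\to Q$ is one-to-one over $\partial Q$, where the stabilizers contain reflections. Over the interior it is a double covering, necessarily trivial, whose sheets are interchanged by conjugation. The space $\M_0/\Gamma^+$ therefore consists of two copies of $Q$ glued along their boundary.

\emph{The classes other than that of $S_6^{(0)}$ form a space homeomorphic to $S^4$, on which complex conjugation acts as the reflection in an equator. The equator is the image of $\Mir$, and a matrix off the equator is fixed by no nontrivial pair of row and column permutations.}

\section{Three-parameter subfamilies}

Up to the action of $\Gamma$, a point of $\Mir$ is $H_2$-reducible or belongs to $U\setminus U^*$. The latter set is the union of the sets $u=\pm v$ and of the closure of the hypersurface fixed by $\iota$. Each can be identified by continuation from $H_*$.

\subsubsection*{1. Conjugate columns and conjugate rows.}

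Let $\gamma$ be conjugation followed by the interchange of columns $k$ and $k+3$, for $k=1,2,3$. A matrix in $U_+$ with $u=-v$ is fixed by exactly one element of the coset $\gamma\Sigma_1$, and this element depends continuously on the matrix. The subset $u=-v$ of $\Z$ is connected, since its two branches meet where $u=v=0$. It contains $\varphi(H_*)$, and $H_*$ is fixed by $\gamma$ itself, as is seen on multiplying its last three rows by $i$.

Every matrix with $u=-v$ is therefore equivalent to one fixed by $\gamma$. Such a matrix satisfies $H_{j,k+3}=d_j\bar H_{jk}e_k$ for suitable phases, and after rephasing it has the form
\begin{equation}
(X\ \ \bar X),\qquad X\text{ a $6\times3$ matrix}. \label{real}
\end{equation}
The matrices with $u=v$ are the transposes of these.

\subsubsection*{2. The $H_2$-reducible subfamily.}

On each component of the hypersurface in $U^\circ$ that lies over the fixed points of $\iota$, one and the same element of $\iota\Sigma_0$ fixes every point. The component covers the whole base $\mathcal O\times S^1$. Since the oval shrinks to a point at $\varphi(H_*)$, the component accumulates at a $\Sigma_0$-translate of $H_*$, which may be taken to be $H_*$ itself.

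The stabilizer of $H_*$ in $\Sigma_0$ has order at most 3, so at most three elements of $\iota\Sigma_0$ fix $H_*$. Three such elements can be exhibited. Applying any of the three transpositions both to the last three rows and to the last three columns brings (\ref{circ}) to the form
\[
\begin{pmatrix}A&B'\\ \bar B'&-\bar A\end{pmatrix}.
\]
This matrix is fixed by conjugation combined with the interchanges $j\leftrightarrow j+3$ of rows and $k\leftrightarrow k+3$ of columns. For any matrix fixed by that element, the submatrix in rows $j,j+3$ and columns $k,k+3$ has a real cross ratio, $\pm1$. Here the value is $-1$, and by continuity it is $-1$ on the whole component. The hypersurface and its closure thus consist of $H_2$-reducible matrices.

\emph{A matrix in $\M_0$ is equivalent to its complex conjugate if and only if it is $H_2$-reducible, or it or its transpose is equivalent to a matrix of the form (\ref{real}).}

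\section{Summary and outlook}

The space of equivalence classes of complex Hadamard matrices of order 6 has been determined up to homeomorphism,
\begin{equation}
\M/\Gamma^+\ \cong\ S^4\ \sqcup\ \{S_6^{(0)}\}.
\end{equation}
The defect is 4 everywhere on the sphere. The equator is the union of three three-parameter families: the $H_2$-reducible matrices, the matrices (\ref{real}), and their transposes. In particular it contains the two-parameter family of Ref.~\onlinecite{K2}, the two Fourier families and the two-circulant family.

The remaining classes can be listed without repetition. The two block interchanges in (\ref{action}) bring any point with $|u|\ne|v|$ to the arc $u>|v|$ in exactly one way. Accordingly, choose
\begin{equation}
x>y>2,\qquad p_j>1,\qquad p_1+p_2+p_3=9-\tfrac12(x^2+y^2),\qquad W\le g(y),
\end{equation}
with the $p_j$ taken up to cyclic order. Put $u=\sqrt{g(x)-W}$ and $v=\pm\sqrt{g(y)-W}$. With $\tau=(x^2-y^2)/4$, set
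\[
G_{23}=\sqrt{p_1},\qquad G_{31}=\sqrt{p_2},\qquad G_{12}=\frac{\tau+i\sqrt{p_1p_2p_3-\tau^2}}{\sqrt{p_1p_2}} .
\]
Equations (\ref{Psi}) and (\ref{uv}) give $\Psi(E)$ and $\Psi(B)$. Factoring the cubic form (\ref{cubic}) then gives $E$ from $G$, the block $B$ from $6-G$, and $C^T$ from $6-E^T\bar E$ and (\ref{match}). Finally $D=-CE^\dagger(B^\dagger)^{-1}$. Every such choice of data yields a Hadamard matrix, different choices yield inequivalent matrices, and every class off the equator is obtained.

One question that remains is the pattern in which the mirrors meet. The symmetries of the known two-parameter families suggest that $Q$ is a product of two triangles, with Coxeter diagram $[6,3,3,3,6]$, and that these families occur among its two-dimensional faces. The manifold $\M_0$ would then be aspherical, with Euler characteristic 1440. This finer description is a conjecture, and has not been proved here.

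\end{document}
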